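\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\um}{\underline m}
\newcommand{\ev}{{\bar0}}
\newcommand{\od}{{\bar1}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Der}{\operatorname{Der}}

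\title[Classification of Simple Jordan Superalgebras]
{Classification of Finite-Dimensional Simple Jordan Superalgebras
up to Isomorphism in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, up to isomorphism, the finite-dimensional simple Jordan
superalgebras with nonsemisimple even part over an algebraically closed
field of characteristic $p>2$. The structure theorems of Mart\'inez and
Zelmanov present these superalgebras in terms of an undetermined bracket
or derivation. We reduce these data to normal forms, decide when two normal
forms are isomorphic, and describe the isomorphisms between simple Kantor
doubles.
\end{abstract}

\maketitle

\section{Introduction}

Kac~\cite{Kac} classified the finite-dimensional simple Jordan
superalgebras over an algebraically closed field of characteristic zero,
and Kantor~\cite{Kantor} added one further series.
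Cantarini and Kac~\cite{CK} extended the classification to linearly compact
superalgebras.
In characteristic $p>2$, Racine and Zelmanov~\cite{RZ} classified the
finite-dimensional simple Jordan superalgebras with semisimple even part.
For nonsemisimple even part, structure theorems were proved by Mart\'inez
and Zelmanov~\cite{MZ} in the unital case and by Zelmanov~\cite{Z} in the
nonunital case.
Simple unital Jordan superalgebras of arbitrary dimension are studied in the
recent paper~\cite{SZ}.

Let $A$ be a unital supercommutative associative superalgebra with an even
super skew-symmetric bracket $\{\,,\}$. Its \emph{Kantor double} is
$K(A)=A\oplus Av$, with $v$ odd and
\begin{equation}\label{eq:double}
 a\cdot b=ab,\quad a\cdot bv=(ab)v,\quad av\cdot b=(-1)^{|b|}(ab)v,\quad
 av\cdot bv=(-1)^{|b|}\{a,b\}.
\end{equation}
By~\cite{MZ,Z}, a finite-dimensional simple Jordan superalgebra with
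nonsemisimple even part is a Kantor double, a Cheng--Kac superalgebra
$JCK(Z,\partial)$, or a superalgebra $V_{1/2}(Z,\partial)$, where $\partial$
is a derivation of a commutative algebra $Z$.
These theorems do not list the brackets and derivations that occur, and do
not say which of them give isomorphic superalgebras. To our knowledge both
questions have remained open. We answer them here.

Throughout, the ground field $\kk$ is algebraically closed of characteristic
$p>2$. Let $\OO(r;\um)$ be the divided-power algebra in $r$ variables of
heights $m_i\ge1$, and put $z_i=x_i^{(p^{m_i}-1)}$. For $r=1$, write $\delta$
for its lowering derivation and set
\[
 \mathcal V(m)=V_{1/2}(\OO(1;m),\delta),\qquad
 \mathcal{CK}(m)=JCK(\OO(1;m),\delta)\qquad(m\ge1).
\]
A contact form $\alpha$, or a symplectic pair $(\omega,\theta)$, defines a
bracket on $\OO(r;\um)$; see Section~\ref{sec:forms}.
With $\gamma_0=\sum_{i=1}^t x_i\,dx_{t+i}$, we use three families:
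\begin{align*}
 \mathcal C(\um):&\quad \um=(m_0,\dots,m_{2t}),\ t\ge0,
   &&\alpha=dx_0+\gamma_0;\\
 \mathcal L(\um):&\quad \um=(m_1,\dots,m_{2t}),\ t\ge1,
   &&\theta=dx_1,\quad \omega=d\gamma_0+dx_1\wedge\gamma_0;\\
 \mathcal H(\um;P,Q):&\quad m_1\le\dots\le m_{2t},\ t\ge1,
   &&\theta=0,\quad
   \omega=\textstyle\sum_{i<j}(P_{ij}+Q_{ij}z_iz_j)\,dx_i\wedge dx_j.
\end{align*}
Here $P,Q$ are alternating matrices over $\kk$, and $P$ is invertible.
If $B$ is one of these algebras, or $B=\kk$, its bracket extends to
$B[\xi_1,\dots,\xi_s]=B\otimes\Lambda(s)$ by~\eqref{eq:adjoin}.
The Kantor double of this extension is denoted by $\mathcal K(B,s)$.

\begin{theorema}[Theorem~\ref{thm:main} below]
\leavevmode
\begin{enumerate}
\item Up to isomorphism, the finite-dimensional simple Jordan superalgebras
with nonsemisimple even part are $\mathcal V(m)$, $\mathcal{CK}(m)$ and
$\mathcal K(B,s)$, where $s\ge0$, and $s\ge2$ if $B=\kk$.
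\item The superalgebras $\mathcal V(m)$ and $\mathcal{CK}(m)$ are pairwise
nonisomorphic, and none is isomorphic to a $\mathcal K(B,s)$.
\item One has $\mathcal K(B,s)\cong\mathcal K(B',s')$ if and only if $s=s'$
and either $B=B'=\kk$, or $B,B'$ lie in the same family, have the same $t$,
and satisfy the corresponding condition below.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $\mathcal C$: $m_0=m_0'$, and the multisets of unordered pairs
$\{m_i,m_{t+i}\}$ and $\{m'_i,m'_{t+i}\}$, $1\le i\le t$, coincide.
\item For $\mathcal L$: $(m_1,m_{t+1})=(m'_1,m'_{t+1})$, and the multisets of
unordered pairs with $2\le i\le t$ coincide.
\item For $\mathcal H$: $\um=\um'$ and
\begin{equation}\label{eq:PQ}
 P'=c\,g^{\mathsf T}Pg,\qquad Q'=c\,\tilde g^{\mathsf T}Q\tilde g
\end{equation}
for some $c\in\kk^\times$ and $g,\tilde g\in GL_{2t}(\kk)$ such that
$g_{ij}=\tilde g_{ij}=0$ if $m_i>m_j$, and
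$\tilde g_{ij}=g_{ij}^{\,p^{m_i}}$ if $m_i=m_j$.
\end{enumerate}
\end{enumerate}
\end{theorema}

The method is taken from the classification of simple Novikov algebras by
Liu, Pei and Xia~\cite{LPX}. They use the freedom of multiplying by a unit
to normalize a derivation. They then remove coefficients one degree at a
time by admissible substitutions, until only a linear action is left.
For Jordan superalgebras the unit comes from rescaling the odd generator
$v$. To apply the method, we must show that this rescaling accounts for all
coincidences between Kantor doubles. This is the content of the second
theorem, whose terminology is explained in Section~\ref{sec:brackets}.

\begin{theoremb}[Theorem~\ref{thm:iso} below]
Let $A,A'$ be simple contact superalgebras with $\dim A>2$. The isomorphisms
$K(A)\to K(A')$ are exactly the maps
\[
 a+bv\longmapsto\sigma(a)+\sigma(b)(c+uv),
\]
where $c\in A'$ is odd, $u\in A'$ is an even unit, and $\sigma$ is an
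isomorphism from $A$ onto the twist of $A'$ by $u^2$.
\end{theoremb}

After twisting, the odd variables split off one at a time, and the remaining
even bracket is given by differential forms.
Twists of brackets, under the name of gauge transformations, and the
characteristic zero counterpart of Theorem~A are due to Cantarini and
Kac~\cite{CK}. The passage from even brackets to forms follows
Kirillov~\cite{Kirillov}. The normal forms of contact and symplectic forms
over divided-power algebras are due to Skryabin~\cite{Skr1,Skr2}, who also
lists canonical pairs $(P,Q)$ for~\eqref{eq:PQ} with $c=1$. We claim no
novelty for those normal forms, but we prove them in the version that we
need, with multiplication by units allowed.

Section~\ref{sec:doubles} fixes the constructions and proves Theorem~B.
Section~\ref{sec:normalization} reduces brackets to differential forms.
Section~\ref{sec:classification} proves Theorem~A.

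\section{Kantor doubles and isomorphisms}\label{sec:doubles}

Ideals of superalgebras are graded, homomorphisms are even, and elements in
formulas are homogeneous. We sometimes check a multilinear identity on even
elements only. The general case then follows by extending scalars to a
Grassmann algebra.

\subsection{Divided-power algebras}

Let $\OO((r))$ be the algebra of formal series in the divided-power monomials
$x^{(a)}=\prod_i x_i^{(a_i)}$. Put $q_i=p^{m_i}$. The monomials with
$a_i<q_i$ for all $i$ span the local subalgebra $\OO=\OO(r;\um)$, whose
maximal ideal is denoted by $\mm$. Let $W=W(r;\um)=\bigoplus_i\OO\partial_i$,
where $\partial_i$ lowers the exponent of $x_i$ by one. Let $\Omega^k$ be the
module of alternating $\OO$-multilinear $k$-forms on $W$, with its
differential $d$. By the K\"unneth formula, the cohomology of
$\Omega^\bullet$ is the exterior algebra on the classes of
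$z_i\,dx_i=d(x_i^{(q_i)})$.

For series without constant term, divided powers satisfy
\begin{equation}\label{eq:dp}
\begin{gathered}
 (f+g)^{(k)}=\sum_i f^{(i)}g^{(k-i)},\qquad (fg)^{(k)}=f^kg^{(k)},\qquad
 f^p=0,\\
 d(f^{(k)})=f^{(k-1)}df,\qquad (x_j^{(p^l)})^{(k)}=x_j^{(kp^l)}.
\end{gathered}
\end{equation}
We put $\exp f=\sum_k f^{(k)}$. Call the monomials $x_j^{(p^l)}$
\emph{indecomposable}. The other nonconstant monomials of $\OO$ span $\mm^2$.
By~\eqref{eq:dp}, if $f\in\mm^2$, then all $f^{(k)}$ and $\exp f$ lie in
$\OO$.

\begin{theorem}[Block~\cite{Block}, Kuznetsov~\cite{Kuz}]\label{thm:Kuz}
Let $Z$ be a finite-dimensional unital commutative associative algebra, and
let $\mathcal D\subseteq\Der Z$ be a nonzero Lie subalgebra and
$Z$-submodule. If $Z$ has no nonzero proper $\mathcal D$-stable ideal, then
$(Z,\mathcal D)\cong(\OO(r;\um),W(r;\um))$ for some $r$ and $\um$.
\end{theorem}

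For $\mathcal D=Z\partial$, this says that a unit multiple of $\partial$ is
conjugate to $\delta$, which is~\cite[Corollary~3.2]{LPX}.

An algebra isomorphism $\sigma:\OO(r;\um)\to\OO(r';\um')$ is
\emph{admissible} if it carries $W(r;\um)$ onto $W(r';\um')$. Write
\[
 y_i=\sigma(x_i)\equiv\sum_{j,l}c_{ijl}\,x_j^{(p^l)}\pmod{\mm^2},
 \qquad g=(c_{ij0}).
\]
Let $T$ be the span of the $x_i$, identified with the space of constant
$1$-forms. The subspaces $F_k=\operatorname{span}\{x_j:m_j\ge k\}$ form the
\emph{height flag} of $T$. The next lemma goes back to Wilson~\cite{Wilson};
we follow the one-variable proof in~\cite[Proposition~4.1]{LPX}.

\begin{lemma}\label{lem:admissible}
\leavevmode
\begin{enumerate}
\item If $\sigma$ is admissible, then $r=r'$, its linear part is invertible
and preserves the height flags, and $\um'$ is a permutation of $\um$.
\item The admissible automorphisms of $\OO$ are the substitutions
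$x^{(a)}\mapsto\prod_i y_i^{(a_i)}$, where $y_i\in\mm$, the matrix $g$ is
invertible, and $c_{ijl}=0$ for $l>m_j-m_i$.
\item Such an automorphism sends the class of $z_i\,dx_i$ to the class of
$\sum_j\tilde g_{ij}z_j\,dx_j$, where
$\tilde g_{ij}=(c_{i,j,m_j-m_i})^{q_i}$ for $m_i\le m_j$, and
$\tilde g_{ij}=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be admissible. Comparing ranks gives $r=r'$. The matrix
$(\partial_jy_i)$ is invertible, and
$d\sigma(f)=\sum_i\sigma(\partial_if)\,dy_i$. Induction on $\sum a_i$ now
gives $\sigma(x^{(a)})=\prod_i y_i^{(a_i)}$, because both sides have the same
differential and constant term. By~\eqref{eq:dp}, the coefficient of
$x_j^{(p^{l+k})}$ in $y_i^{(p^k)}$ is $c_{ijl}^{p^k}$. Taking $k=m_i-1$ shows
that $c_{ijl}=0$ for $l>m'_j-m_i$. Applying this to $\sigma$ and
$\sigma^{-1}$ proves~(i) and the necessity in~(ii).

Conversely, let the $y_i$ be as in~(ii). Expand $y_i^{(k)}$ into products of
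divided powers of an element of $\mm^2$ and of the monomials $x_j^{(p^l)}$
with $q_ip^l\le q_j$. For $k<q_i$, all terms lie in $\OO$. The substitution
is therefore an endomorphism of $\OO$. It is injective because $g$ is
invertible, and admissible by the chain rule. For $k=q_i$, the expansion
gives $y_i^{(q_i)}\equiv\sum_j\tilde g_{ij}x_j^{(q_j)}\pmod\OO$.
Applying $d$ proves~(iii).
\end{proof}

In particular, every substitution with $y_i\equiv x_i\pmod{\mm^2}$ is
admissible and acts trivially on cohomology.

\subsection{Brackets and the structure theorem}\label{sec:brackets}

\begin{definition}
A \emph{contact superalgebra} is a finite-dimensional unital supercommutative
associative superalgebra $A$ with a Lie superalgebra bracket such that every
operator
\[
 H_a:b\longmapsto[a,b]+E(a)b,\qquad\text{where } E=[1,\cdot\,],
\]
is a derivation of the associative product. We include $[[\xi,\xi],\xi]=0$
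for odd $\xi$ among the axioms; this is automatic if $p>3$. An ideal is
\emph{stable} if all $H_a$ preserve it. We call $A$ \emph{simple} if its only
stable ideals are $0$ and $A$. The case $A=\kk$ is allowed.
\end{definition}

We have $H_1=E$ and $[H_a,H_b]=H_{[a,b]}$. The map $\pi(a,b)=H_a(b)-aE(b)$ is
a super skew-symmetric biderivation. Since derivations annihilate
idempotents, a simple $A$ is local. We denote its maximal ideal by $\nn$.
Every even unit of such an $A$ is a square.

For an even unit $h$, the \emph{twist} $A^h$ is the algebra $A$ with bracket
$[a,b]^h=h^{-1}[ha,hb]$. It is a contact superalgebra with
\begin{equation}\label{eq:twist}
 H^h_a=H_{ha},\qquad \pi^h=h\pi,\qquad E^h=hE+\pi(h,\cdot\,).
\end{equation}
Twisting does not change the stable ideals. We call $A$ and $A'$
\emph{equivalent} if $A$ is isomorphic to a twist of $A'$. Put
\begin{equation}\label{eq:jordan}
 \{a,b\}=\pi(a,b)+\tfrac12\bigl(aE(b)-E(a)b\bigr)=H_a(b)-\tfrac12E(ab).
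\end{equation}
Expanding by the Leibniz rule and using~\eqref{eq:twist}, we obtain
\begin{equation}\label{eq:rescale}
 \{ua,ub\}=\{a,b\}^{u^2}\qquad\text{for every even unit }u.
\end{equation}

\begin{theorem}[King and McCrimmon~\cite{KM1,KM2}]\label{thm:KM}
Let $A$ be finite-dimensional. The double~\eqref{eq:double} is a Jordan
superalgebra if and only if $\{\,,\}$ is obtained by~\eqref{eq:jordan} from a
contact superalgebra structure on $A$.
\end{theorem}

This is the reformulation of their identities given in~\cite{CK}. Their cubic
identity $\{\{\xi,\xi\},\xi\}=-\{\xi,\xi\}\{\xi,1\}$, which matters only for
$p=3$, becomes $[[\xi,\xi],\xi]=0$.

Let $Z$ be a unital commutative associative algebra with a derivation
$\partial$, and let $f,g\in Z$. The superalgebra
$V_{1/2}(Z,\partial)=Z\oplus Zv$ has even part $Z$ and products
\[
 f\cdot gv=\tfrac12fg\,v,\qquad fv\cdot gv=\partial(f)g-f\partial(g).
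\]
The superalgebra $JCK(Z,\partial)$ is a free $Z$-module with even basis
$1,w_1,w_2,w_3$ and odd basis $v,v_1,v_2,v_3$. The subalgebra $Z$ multiplies
by the module action. In the basis of~\cite{BEM} adapted to the vector
product, the other products are determined by supercommutativity and
\begin{equation}\label{eq:CK}
\begin{aligned}
 fw_i\cdot gw_j&=-\delta_{ij}fg,&
 fw_i\cdot gv&=\partial(f)g\,v_i,&
 fw_i\cdot gv_j&=fg\textstyle\sum_k\epsilon_{ijk}v_k,\\
 fv\cdot gv&=\partial(f)g-f\partial(g),&
 fv_i\cdot gv&=fg\,w_i,&
 fv_i\cdot gv_j&=0.
\end{aligned}
\end{equation}
Both are Jordan superalgebras. They are simple exactly when $\partial\ne0$
and $Z$ has no nonzero proper $\partial$-stable ideal~\cite{MZ,Z}.

\begin{theorem}[Mart\'inez and Zelmanov~\cite{MZ}, Zelmanov~\cite{Z}]
\label{thm:structure}
Let $J$ be a finite-dimensional simple Jordan superalgebra with nonsemisimple
even part. If $J$ is unital, it is isomorphic to a Kantor double or to some
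$JCK(Z,\partial)$. Otherwise it is isomorphic to some $V_{1/2}(Z,\partial)$.
\end{theorem}

\subsection{Isomorphisms of Kantor doubles}

Let $A$ be a contact superalgebra, and let $L_y$ denote left multiplication
by $y$ in $K(A)$. The supercommutators $[L_y,L_{y'}]$ span the space of
\emph{inner derivations}. Put $X_b=H_b-\frac12bE$, so that
$\{b,c\}=X_b(c)-\frac12E(b)c$. For $a,b,c\in A$,
formula~\eqref{eq:double} gives $[L_a,L_b]=0$ and
\begin{align}
 [L_{bv},L_a](c)&=0,&
 [L_{bv},L_a](cv)&=(-1)^{|a|+|c|}X_b(a)c,\label{eq:inner1}\\
 [L_{bv},L_v](c)&=H_b(c),&
 [L_{bv},L_v](cv)&=\bigl(H_b(c)-\tfrac12E(b)c\bigr)v.\label{eq:inner2}
\end{align}
Since $L_{av}L_{bv}$ preserves $A$, all inner derivations preserve $A$.

\begin{lemma}[cf.~\cite{KM1}]\label{lem:simple}
The double $K(A)$ is simple if and only if $A$ is simple and $A\ne\kk$.
\end{lemma}

\begin{proof}
A stable ideal $I$ of $A$ gives the ideal $I+Iv$ of $K(A)$, and $\kk v$ is an
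ideal of $K(\kk)$. Conversely, let $A\ne\kk$ be simple and let $I$ be a
proper ideal of $K(A)$. By~\eqref{eq:inner2}, $I\cap A$ is stable, hence
zero. The ideal of $A$ generated by all $X_b(a)$ contains $E(A)$ and all
$H_b(A)$, so it is stable. It is nonzero, since otherwise $\nn$ would be
stable. Thus it equals $A$. If $c'+cv\in I$, then $X_b(a)c\in I\cap A=0$ for
all $a,b$, by~\eqref{eq:inner1}. Hence $c=0$, and then $c'=0$.
\end{proof}

\begin{lemma}\label{lem:generator}
Let $v'=c+uv$, where $c\in A$ is odd and $u\in A$ is an even unit. Then
$K(A)=A\oplus Av'$, and this decomposition presents $K(A)$ as $K(A^{u^2})$.
\end{lemma}

\begin{proof}
The direct sum and the first three rules in~\eqref{eq:double} are clear. In
$av'\cdot bv'$, the term $ac\cdot bc$ vanishes, and the mixed terms
$ac\cdot buv=(-1)^{|b|}abcu\,v$ and $auv\cdot bc=-(-1)^{|b|}abcu\,v$ cancel.
The remaining term is $(-1)^{|b|}\{ua,ub\}$. Apply~\eqref{eq:rescale}.
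\end{proof}

\begin{theorem}[Theorem B]\label{thm:iso}
Let $A,A'$ be simple contact superalgebras with $\dim A>2$. The isomorphisms
$K(A)\to K(A')$ are the maps $a+bv\mapsto\sigma(a)+\sigma(b)(c+uv)$, where
$c\in A'_\od$, $u\in A'_\ev$ is a unit, and $\sigma:A\to(A')^{u^2}$ is an
isomorphism of contact superalgebras. In particular, $K(A)\cong K(A')$ if and
only if $A$ and $A'$ are equivalent.
\end{theorem}

\begin{proof}
These maps are isomorphisms by Lemma~\ref{lem:generator}. Conversely, let
$\phi:K(A)\to K(A')$ be an isomorphism and put $U=\phi^{-1}(A')$. Then $U$ is
a graded subalgebra of dimension $\dim A$, it is preserved by the inner
derivations, and $[L_y,L_{y'}]=0$ for $y,y'\in U$. We show that $U=A$.

Let $M=\{b\in A:a+bv\in U\text{ for some }a\in A\}$, and suppose that
$M\ne0$. By~\eqref{eq:inner2}, the operators $H_b-\frac12E(b)$ preserve $M$.
Thus $AM$ is a nonzero stable ideal, and $M\not\subseteq\nn$. It follows that
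$U$ contains an odd element $c+uv$ with $u$ a unit. By
Lemma~\ref{lem:generator}, after replacing $A$ by a twist and recomputing
$M$, we may assume that $v\in U$.

For $y=a+bv\in U$, the operator $[L_y,L_v]$ is zero. By~\eqref{eq:inner1}
and~\eqref{eq:inner2}, it acts on $A$ as $H_b$. Hence $H_b=0$ for all
$b\in M$. Taking $b=1$ gives $E=0$. Skew-symmetry then gives $H_a(b)=0$ for
all $a\in A$ and $b\in M$. Choose $\lambda\in\kk$ with $b-\lambda\in\nn$. This
element generates a proper stable ideal, so $b=\lambda$. Thus $M=\kk$.
If $a\in U\cap A$, then $av\in U$, so $a\in M=\kk$. Therefore $\dim U=2$, a
contradiction.

We conclude that $U=A$. So $\phi$ restricts to an isomorphism
$\sigma:A\to A'$ of associative superalgebras. Write $\phi(v)=c+uv$. Since
$K(A')=A'+A'\phi(v)$, the element $u$ is a unit. By
Lemma~\ref{lem:generator}, $\sigma$ carries $\{\,,\}$ to the bracket
$\{\,,\}^{u^2}$ of $A'$. Finally, $\{\,,\}$ determines $E=2\{1,\cdot\,\}$ and
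hence the contact bracket.
\end{proof}

\section{Normalization of brackets}\label{sec:normalization}

We first use twisting to separate the odd variables. We then express the
purely even case in terms of differential forms.

\subsection{Odd variables}

Let $C$ be a contact superalgebra and put $\rho_a=H_a-\frac12E(a)$. Adjoin an
odd Grassmann variable $\xi$, and extend the bracket to $C[\xi]=C\oplus C\xi$
by super skew-symmetry and
\begin{equation}\label{eq:adjoin}
 [a,b\xi]=\rho_a(b)\xi,\qquad [a\xi,b\xi]=(-1)^{|b|}ab\qquad(a,b\in C).
\end{equation}
Iterating defines $C[\xi_1,\dots,\xi_s]$.

\begin{lemma}\label{lem:adjoin}
\leavevmode
\begin{enumerate}
\item $C[\xi]$ is a contact superalgebra. It is simple if and only if $C$ is
simple.
\item For an even unit $u\in C$, one has $C[\xi]^{u^2}=C^{u^2}[u^{-1}\xi]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Extend derivations of $C$ by zero on $\xi$, and let $\partial_\xi$ be the
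odd derivation with $\partial_\xi C=0$ and $\partial_\xi\xi=1$. The operators
$H$ attached to $a$ and $a\xi$ in $C[\xi]$ are the derivations
\begin{equation}\label{eq:Hext}
 H_a+\tfrac12E(a)\xi\partial_\xi
 \qquad\text{and}\qquad
 (-1)^{|a|}\xi X_a+a\partial_\xi.
\end{equation}
We check the Jacobi identity for even $a,b,c\in C$. Both $a\mapsto H_a$ and
$a\mapsto H_a-E(a)$ are representations of the Lie superalgebra $C$, and they
differ by multiplication operators. Their average $\rho$ is therefore a
representation. This is the identity for $(a,b,c\xi)$. For $(a,b\xi,c\xi)$,
it reads
\[
 \rho_a(b)c+b\rho_a(c)=H_a(bc)-E(a)bc=[a,bc].
\]
For $(a\xi,b\xi,c\xi)$, it says that the cyclic sum of
\[
 \rho_{ab}(c)=a\pi(b,c)+b\pi(a,c)+abE(c)-\tfrac12E(ab)c
\]
vanishes, which is clear. If $p=3$, the Jacobi identity makes
$\eta\mapsto[[\eta,\eta],\eta]$ additive on odd elements. This map vanishes on
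$C_\od$, and on $C_\ev\xi$ because $\rho_{a^2}(a)=0$.

By~\eqref{eq:Hext}, a stable ideal $I$ of $C$ gives the stable ideal
$I+I\xi$. Conversely, a stable ideal of $C[\xi]$ is preserved by
$\partial_\xi=H_\xi-\frac12\xi E$, so it has this form.

(ii) Put $h=u^2$. The bracket on $C$ and the second formula
in~\eqref{eq:adjoin} are immediate. For the first formula,
\[
 h^{-1}[ha,ub\xi]
 =\bigl(H_{ha}(b)+\tfrac12h^{-1}[ha,h]\,b\bigr)u^{-1}\xi
 =\bigl(H^h_a(b)-\tfrac12E^h(a)b\bigr)u^{-1}\xi.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:split}
Let $A$ be a contact superalgebra, and let $\xi\in A_\od$ satisfy
$[\xi,\xi]=1$. Then $A=C[\xi]$ for a contact subalgebra $C$.
\end{lemma}

\begin{proof}
We have $E(\xi)=[[\xi,\xi],\xi]=0$. Hence $H_\xi=[\xi,\cdot\,]$ commutes with
$E$, and $H_\xi^2=\frac12E$. The odd derivation $D=H_\xi-\frac12\xi E$
therefore satisfies
\[
 D(\xi)=1,\qquad D^2=0,\qquad [D,E]=0.
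\]
Put $C=\ker D$. It is an $E$-stable associative subalgebra. The identity
$a=D(\xi a)+\xi D(a)$ gives $A=C\oplus C\xi$.

For $a\in C$, we have $[\xi,a]=\frac12\xi E(a)$, so
$H_a(\xi)=\frac12E(a)\xi$. The Leibniz rule gives $[a,b\xi]=\rho_a(b)\xi$ for
$a,b\in C$. By skew-symmetry, $H_{a\xi}(b)\in A\xi$ and $H_{a\xi}(\xi)=a$.
The Leibniz rule then gives the second formula in~\eqref{eq:adjoin}.
Finally, for even $a,b\in C$,
\[
 2[\xi,[a,b]]=[E(a)\xi,b]+[a,E(b)\xi]
 =\bigl([E(a),b]+[a,E(b)]\bigr)\xi=\xi E([a,b]).
\]
Thus $[C,C]\subseteq C$.
\end{proof}

\begin{proposition}\label{prop:odd}
Every simple contact superalgebra is equivalent to $B[\xi_1,\dots,\xi_s]$ for
some $s\ge0$ and some simple purely even $B$. Two such superalgebras are
equivalent if and only if they have the same $s$ and equivalent $B$.
\end{proposition}

\begin{proof}
Let $A$ be simple with $A_\od\ne0$. The ideal
\[
 I=A_\od+A_\od^2+A_\ev[A_\od,A_\od]
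\]
is stable. For even $a$, the operator $H_a$ preserves $I$ by the Leibniz and
Jacobi identities. For odd $a$, it maps $A_\ev$ into $A_\od$ and $A_\od$ into
$[A_\od,A_\od]+A_\od^2$. Hence $I=A$, and $[A_\od,A_\od]\not\subseteq\nn$.
By polarization, $h=[\eta,\eta]$ is a unit for some odd $\eta$.

In $A^h$, the element $\xi=h^{-1}\eta$ satisfies $[\xi,\xi]^h=1$. So
$A^h=C[\xi]$ by Lemma~\ref{lem:split}. By Lemma~\ref{lem:adjoin}, $C$ is
simple, and replacing $C$ by a twist replaces $C[\xi]$ by a twist. Induction
on the dimension proves the first assertion. The same lemma shows that
equivalent $B$ give equivalent extensions.

For any contact superalgebra $A$, the subspace $A_\od^2$ is an ideal of
$A_\ev$ for both operations. Thus $A_\ev/A_\od^2$ is a contact algebra, and
twisting $A$ twists this quotient. For $A=B[\xi_1,\dots,\xi_s]$, the quotient
is $B$. Hence the class of $A$ determines that of $B$, and then
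$\dim A=2^s\dim B$ determines $s$.
\end{proof}

\subsection{Even brackets and differential forms}\label{sec:forms}

Let $\OO=\OO(r;\um)$. For $\theta\in\Omega^1$, put
$d_\theta=d+\theta\wedge{}$.

For odd $r$, a \emph{contact form} is a form $\alpha\in\Omega^1$ such that
$\alpha(0)\ne0$ and $(d\alpha)(0)$ is nondegenerate on $\ker\alpha(0)$. For
each $a\in\OO$, there is then a unique $H_a\in W$ with $\alpha(H_a)=a$ and
$\Lie_{H_a}\alpha\in\OO\alpha$. These vector fields form a Lie algebra, and
we set
\[
 [a,b]=\alpha([H_a,H_b])=H_a(b)-(\Lie_{H_a}\alpha)(H_b).
\]

For even $r$, a \emph{symplectic pair} is a pair
$(\omega,\theta)\in\Omega^2\times\Omega^1$ such that $\omega(0)$ is
nondegenerate, $d\theta=0$ and $d_\theta\omega=0$. Define $H_a$ by
$\iota_{H_a}\omega=-d_\theta a$, and set
\[
 [a,b]=\omega(H_a,H_b)=H_a(b)+\theta(H_a)b.
\]
Cartan's formula for $d_\theta$ gives $[H_a,H_b]=H_{[a,b]}$. Together with
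$d\theta=0$, this gives the Jacobi identity.

In both cases $\OO$ becomes a contact algebra whose operators $H_a$ are the
vector fields just defined. They generate the $\OO$-module $W$, so the
algebra is simple, and the forms are determined by the bracket.
By~\eqref{eq:twist}, twisting by $h$ acts as
\begin{equation}\label{eq:formtwist}
 \alpha\longmapsto h^{-1}\alpha,\qquad
 (\omega,\theta)\longmapsto(h^{-1}\omega,\ \theta+h^{-1}dh).
\end{equation}

\begin{proposition}\label{prop:even}
Every simple purely even contact algebra $B\ne\kk$ is isomorphic to one
defined by a contact form or a symplectic pair. Two of these are equivalent
if and only if their forms are related by an admissible isomorphism
and~\eqref{eq:formtwist}.
\end{proposition}

\begin{proof}
The module $\mathcal D=\sum_aBH_a$ is a nonzero Lie subalgebra of $\Der B$.
By Theorem~\ref{thm:Kuz}, we may assume that $B=\OO$ and $\mathcal D=W$. Then
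$E$ and all $\pi(a,\cdot\,)$ lie in $W$, so
\[
 \pi(a,b)=\sum_{i,j}\pi(x_i,x_j)\,\partial_i(a)\,\partial_j(b).
\]
Regard $\pi$ as an alternating form on $\Omega^1$, with associated map
$\pi^\sharp:\Omega^1\to W$. Since $W=\OO E+\pi^\sharp\Omega^1$, the rank of
$\pi(0)$ is at least $r-1$.

Suppose that $r$ is even. Then $\pi^\sharp$ is invertible. Define $\theta$
and $\omega$ by $\pi^\sharp\theta=E$ and
$\omega(\pi^\sharp\beta,\pi^\sharp\beta')=\pi(\beta,\beta')$. With
$\nabla_X=X+\theta(X)$, we have
\[
 H_a=\pi^\sharp(d_\theta a),\qquad \iota_{H_a}\omega=-d_\theta a,\qquad
 [a,b]=\omega(H_a,H_b)=\nabla_{H_a}b.
\]
The Jacobi identity gives
$[\nabla_{H_a},\nabla_{H_b}]=\nabla_{[H_a,H_b]}$, that is,
$d\theta(H_a,H_b)=0$. It also gives
\[
 d_\theta\omega(H_a,H_b,H_c)
 =\sum_{\rm cyclic}\bigl([a,[b,c]]-[[a,b],c]\bigr)=0.
\]
Since the $H_a$ generate $W$, the pair $(\omega,\theta)$ is symplectic.

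Suppose that $r$ is odd. Over the local ring $\OO$, the form $\pi$ is the sum
of a nondegenerate form and a zero form of rank one. Thus
$\ker\pi^\sharp=\OO\alpha$ and $\operatorname{im}\pi^\sharp=\ker\alpha$, with
$\alpha(0)\ne0$. The element $\alpha(E)$ is a unit, and we normalize it to
$1$. Then $\alpha(H_a)=a$ and
\[
 d\alpha(H_a,H_b)=H_a(b)-H_b(a)-[a,b]=\pi(a,b).
\]
It follows that $\alpha$ is a contact form and that
$\Lie_{H_a}\alpha=E(a)\alpha$. Hence $\alpha$ defines the given bracket.

Twisting does not change $\mathcal D$. An isomorphism onto a twist is
therefore admissible, and it transports the forms. The converse is clear.
\end{proof}

\section{Classification of simple superalgebras}\label{sec:classification}

By Theorem~\ref{thm:iso} and Propositions~\ref{prop:odd} and~\ref{prop:even},
the classification of simple Kantor doubles has been reduced to that of
contact forms and symplectic pairs. We now eliminate their coefficients as
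in~\cite[Proposition~4.3]{LPX}. Throughout this section, forms are called
equivalent when they define equivalent brackets.

\subsection{Normal forms}

The linear part of the problem is settled by a standard fact.

\begin{lemma}\label{lem:flag}
Given a flag in a symplectic space, there is a Darboux basis such that every
member of the flag is spanned by basis vectors. Label each basis vector by
the smallest member containing it. The multiset of unordered pairs of labels
of the Darboux pairs does not depend on the basis.
\end{lemma}

\begin{proof}
Choose $e\ne0$ in the smallest nonzero member. Choose $f$ with
$\langle e,f\rangle=1$ in the smallest member not orthogonal to $e$. Every
member splits along $\kk e+\kk f$ and its orthogonal complement, so we may
use induction. For members $F,F'$, the number $\dim(F\cap F'^\perp)$ counts
the basis vectors in $F$ whose partner is not in $F'$. These numbers
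determine the multiset.
\end{proof}

\begin{proposition}\label{prop:contact}
Every contact form is equivalent to the form of some $\mathcal C(\um)$. Two of
the latter are equivalent exactly under condition \textup{(a)} of Theorem~A.
\end{proposition}

\begin{proof}
Let $m_0$ be the largest $k$ with $\alpha(0)\in F_k$. The space
$T/\kk\alpha(0)$ is dual to $\ker\alpha(0)$, so $(d\alpha)(0)$ makes it
symplectic. It carries the image of the height flag. Under equivalence, $m_0$
and this flag are preserved, and the symplectic form changes by a scalar. By
Lemma~\ref{lem:flag}, condition~(a) is necessary. It is sufficient because
permutations of the Darboux pairs, and the changes
$(x_i,x_{t+i})\mapsto(x_{t+i},-x_i)$, alter $\gamma_0$ by the differential of
a quadratic function, which can be absorbed into $x_0$.

For existence, put $x_0=\alpha(0)$ and lift an adapted Darboux basis of
$T/\kk x_0$ to vectors $x_1,\dots,x_{2t}$ in the corresponding members of the
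height flag. This linear change of variables is admissible. Give $x_0,dx_0$
weight $2$, and give $x_i,dx_i$ weight $1$ for $i\ge1$. The lowest component
of $\alpha$ is then $dx_0+\gamma_0+df$ with $f$ quadratic in
$x_1,\dots,x_{2t}$. After the substitution $x_0\mapsto x_0-f$, it is
$\alpha_0=dx_0+\gamma_0$.

Let $\beta$ be the lowest component of $\alpha-\alpha_0$, of weight
$e+2\ge3$. We claim that
\begin{equation}\label{eq:beta}
 \beta\equiv df+\sum_{i\ge1}g_i\,dx_i\pmod{\OO\alpha_0}
\end{equation}
with homogeneous $f,g_i\in\mm^2$. Since $dx_0\equiv-\gamma_0$, it is enough
to treat $w\,dx_i$, where $i\ge1$ and $w=x_j^{(p^l)}$ is indecomposable of
weight at least $2$. Write
\begin{equation}\label{eq:parts}
 w\,dx_i=d(wx_i)-x_i\,x_j^{(p^l-1)}\,dx_j.
\end{equation}
If $j\ge1$, then $l\ge1$ and the last coefficient lies in $\mm^2$. If $j=0$,
the same holds after replacing $dx_0$ by $-\gamma_0$. This
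proves~\eqref{eq:beta}.

Define $X\in W$ by $\iota_Xd\alpha_0=-\sum g_i\,dx_i$ and $\alpha_0(X)=-f$. It
has weight $e$, and its coefficients lie in $\mm^2$. Hence the substitution
$x_i\mapsto x_i+X(x_i)$ is admissible. In weights at most $e+2$, it changes
$\alpha$ by $\Lie_X\alpha_0\equiv-\beta\pmod{\OO\alpha_0}$. The new component
of weight $e+2$ is therefore $k\alpha_0$, with $k$ of weight $e$.
Multiplication by the unit $1-k$ removes it. Since the weights are bounded,
finitely many steps give $\alpha=\alpha_0$.
\end{proof}

For symplectic pairs, we first use the unit to normalize $\theta$.

\begin{lemma}\label{lem:theta}
Every closed $\theta\in\Omega^1$ can be written as $d\ell+h^{-1}dh$ with $h$ a
unit and a unique $\ell\in T$. If $\ell=\sum_i\lambda_ix_i$, then the element
of $T$ attached to $\sigma\theta$ is
\begin{equation}\label{eq:ell}
 \sum_{j,l}\Bigl(\sum_i\lambda_ic_{ijl}\Bigr)^{1/p^l}x_j.
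\end{equation}
\end{lemma}

\begin{proof}
We have $\theta=df$ with $f\in\mm+\sum_j\kk x_j^{(q_j)}$. Write $f\sim f'$ if
$\exp(f-f')\in\OO$. This holds exactly when $df-df'=h^{-1}dh$ for a unit
$h\in\OO$. Elements of $\mm^2$ satisfy $f\sim0$. For $l\le m_j$, Lucas's
congruence gives
\[
 \exp(\lambda x_j)
 =\Bigl(\sum_{k<p^l}\lambda^kx_j^{(k)}\Bigr)
  \exp\bigl(\lambda^{p^l}x_j^{(p^l)}\bigr),
\]
so $\lambda x_j\sim\lambda^{p^l}x_j^{(p^l)}$. This proves existence and,
applied to $\sigma\ell$, formula~\eqref{eq:ell}. Uniqueness holds because
$\exp\ell\notin\OO$ for $\ell\ne0$.
\end{proof}

\begin{lemma}\label{lem:eliminate}
Let $(\omega,\theta)$ be a symplectic pair with $\theta=d\ell$, $\ell\in T$.
Let $P$ be the matrix of $\omega(0)$. If $\ell=0$, let
$\zeta=\sum_{i<j}Q_{ij}z_iz_j\,dx_i\wedge dx_j$ represent the cohomology class
of $\omega$. If $\ell\ne0$, let $\zeta=0$. Then $(\omega,\theta)$ is
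equivalent to
\[
 (\zeta+d_\theta\gamma_P,\ \theta),\qquad
 \gamma_P=\sum_{i<j}P_{ij}x_i\,dx_j.
\]
\end{lemma}

\begin{proof}
If $\ell$ has a coefficient $\lambda_i\ne0$, then
$d_\theta\iota_{\partial_i}+\iota_{\partial_i}d_\theta=\partial_i+\lambda_i$
is invertible, so $d_\theta$ is acyclic. In all cases, therefore,
$\omega=\zeta+d_\theta\gamma$ for some $\gamma\in\Omega^1$. We may change
$\gamma$ by any $d_\theta f$.

Give all $x_i$ and $dx_i$ degree $1$. Then $d_\theta f$ equals $df$ up to
terms of higher degree. Closed $1$-forms of degree at most $2$ are exact,
since $p>2$. Using linear and quadratic $f$, we may thus assume that
$\gamma-\gamma_P$ has degree at least $3$. Let $\beta$ be its lowest
component, of degree $e+2$. By~\eqref{eq:parts}, a further change by
$d_\theta f$ makes all coefficients of $\beta$ lie in $\mm^2$.

Define $X\in W$ by $\iota_Xd\gamma_P=-\beta$. It has degree $e$ and
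coefficients in $\mm^2$. Let $\sigma$ be the admissible substitution
$x_i\mapsto x_i+X(x_i)$, and put $h=\exp(\sigma\ell-\ell)\in\OO^\times$. Then
$\sigma\theta=\theta+h^{-1}dh$. By~\eqref{eq:formtwist}, the pair
$(h\,\sigma\omega,\theta)$ is equivalent to $(\omega,\theta)$. The operator
$h\sigma$ commutes with $d_\theta$.

If $\zeta\ne0$, then $h=1$. In that case $\sigma\zeta-\zeta$ is exact by
Lemma~\ref{lem:admissible}(iii), and has degree greater than $e+2$. Thus in
all cases $h\,\sigma\omega=\zeta+d_\theta\gamma'$, where
\[
 \gamma'\equiv h\,\sigma\gamma
 \equiv\gamma_P+\beta+\Lie_X\gamma_P
 \equiv\gamma_P+d_\theta(\iota_X\gamma_P)
\]
modulo terms of degree greater than $e+2$. Subtracting the last term raises
the degree of $\gamma'-\gamma_P$. After finitely many steps,
$\gamma=\gamma_P$.
\end{proof}

\begin{proposition}\label{prop:symplectic}
Every symplectic pair is equivalent to the pair of some $\mathcal L(\um)$ or
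$\mathcal H(\um;P,Q)$. The equivalences among these are given by conditions
\textup{(b)} and \textup{(c)} of Theorem~A.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:theta} and~\eqref{eq:formtwist}, we may assume that
$\theta=d\ell$ with $\ell\in T$. The condition $\ell=0$ is invariant under
equivalence.

Suppose that $\ell=0$. After renumbering the variables,
Lemma~\ref{lem:eliminate} gives $\mathcal H(\um;P,Q)$. A twist preserving
$\theta=0$ is a twist by a constant. By Lemma~\ref{lem:admissible}, a constant
and an admissible automorphism act on $\omega(0)$ and on the class of $\omega$
by~\eqref{eq:PQ}. For $m_i<m_j$, the entries $g_{ij}$ and $\tilde g_{ij}$
come from different coefficients of $y_i$, so every pair $(g,\tilde g)$
allowed in~(c) occurs. Hence~(c) is necessary, and it is sufficient by
Lemma~\ref{lem:eliminate}.

Suppose that $\ell\ne0$, and let $k$ be largest with $\ell\in F_k$. The terms
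of~\eqref{eq:ell} with $l\ge1$ lie in $F_{k+1}$. So an equivalence preserves
$k$ and the refinement
\[
 F_k\supseteq\kk\ell+F_{k+1}\supset F_{k+1}
\]
of the height flag. It changes the symplectic form on $T$ defined by
$\omega(0)$ only by a scalar. Lemma~\ref{lem:flag}, applied to the refined
flag, shows that~(b) is necessary.

Choose a Darboux basis adapted to the refined flag. After renumbering and
rescaling it, we have
\[
 \omega(0)=d\gamma_0,\qquad m_1=k,\qquad
 \ell=x_1+\sum_{m_j>k}\lambda_jx_j.
\]
Replace $x_1$ by $x_1-\sum_{m_j>k}\lambda_j^px_j^{(p)}$ and fix the other
variables. This substitution is admissible and has trivial linear part.
By~\eqref{eq:ell}, it changes $\ell$ to $x_1$. A twist by a unit with
constant term $1$, followed by Lemma~\ref{lem:eliminate}, gives
$\mathcal L(\um)$. Under condition~(b), a signed permutation of the variables
matches $\omega(0)$ and $\ell$, so Lemma~\ref{lem:eliminate} also proves
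sufficiency.
\end{proof}

\begin{theorem}[Theorem A]\label{thm:main}
The finite-dimensional simple Jordan superalgebras with nonsemisimple even
part are, up to isomorphism, $\mathcal V(m)$, $\mathcal{CK}(m)$ and
$\mathcal K(B,s)$, with $s\ge2$ if $B=\kk$. The only isomorphisms between
members of this list are those in part \textup{(iii)} of Theorem~A.
\end{theorem}

\begin{proof}
Let $u\in Z$ be a unit. Replacing $v$ by $uv$ in $V_{1/2}(Z,\partial)$ replaces
$\partial$ by $u^2\partial$. By~\eqref{eq:CK}, the same is true of the change
$v\mapsto uv$, $v_i\mapsto u^{-1}v_i$ in $JCK(Z,\partial)$. Suppose that one of
these superalgebras is finite-dimensional and simple. By
Theorem~\ref{thm:Kuz}, we may assume that $Z=\OO(1;m)$ and $h\partial=\delta$
for a unit $h$. Since $h$ is a square, the superalgebra is isomorphic to
$\mathcal V(m)$ or $\mathcal{CK}(m)$. These are simple of dimensions $2p^m$
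and $8p^m$, and $\mm$ generates a nonzero nilpotent ideal of the even part.

By Theorem~\ref{thm:KM}, Lemmas~\ref{lem:simple} and~\ref{lem:generator}, and
Propositions~\ref{prop:odd}, \ref{prop:even}, \ref{prop:contact}
and~\ref{prop:symplectic}, the simple Kantor doubles are the
$\mathcal K(B,s)$ with $(B,s)\ne(\kk,0)$.

We determine the radical of the even part of $J=\mathcal K(B,s)$. Put
$A=B[\xi_1,\dots,\xi_s]$ and
\[
 N=\nn_\ev\oplus(\nn^2)_\od\,v\subseteq J_\ev.
\]
By~\eqref{eq:jordan}, $\{A_\od,(\nn^2)_\od\}\subseteq\nn$, so $N$ is an ideal
of $J_\ev$. If $a+\eta v\in N$ is idempotent, then $(1-2a)\eta=0$. Hence
$\eta=0$, and then $a=0$. A finite-dimensional Jordan algebra without nonzero
idempotents is nil, so $N$ is nil. The quotient $J_\ev/N$ has basis
$1,\xi_1v,\dots,\xi_sv$ with $\xi_iv\cdot\xi_jv=-\delta_{ij}$, and is
semisimple. Thus $N$ is the radical, and it has codimension $s+1$. It is zero
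exactly when $B=\kk$ and $s\le1$. With Theorem~\ref{thm:structure}, this proves
that the list is as stated.

The $\mathcal V(m)$ are the only nonunital members of the list. Since
$\dim\mathcal K(B,s)=2^{s+1}\dim B$ and $\dim B$ is a power of $p$, an
isomorphism $\mathcal{CK}(m)\cong\mathcal K(B,s)$ would force $s=2$. But the
radicals of the even parts then have codimensions $4$ and $3$. The dimension
determines $m$ within each of the first two families.

Finally, every $\mathcal K(B,s)$ in the list has $\dim A>2$. By
Theorem~\ref{thm:iso} and Proposition~\ref{prop:odd},
$\mathcal K(B,s)\cong\mathcal K(B',s')$ if and only if $s=s'$ and $B$ is
equivalent to $B'$. Propositions~\ref{prop:even}, \ref{prop:contact}
and~\ref{prop:symplectic} translate this into conditions (a)--(c).
\end{proof}

\subsection{Further properties}

\begin{corollary}
Among simple Jordan superalgebras with nonsemisimple even part, there are
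exactly two isomorphism classes of dimension $2p$ and exactly five of
dimension $2p^2$. For every $s\ge0$, there are infinitely many of dimension
$2^{s+1}p^4$.
\end{corollary}

\begin{proof}
In dimension $2p$, the classes are $\mathcal V(1)$ and
$\mathcal K(\mathcal C(1),0)$. In dimension $2p^2$, they are $\mathcal V(2)$
and the $\mathcal K(B,0)$ with $B=\mathcal C(2)$, $\mathcal L(1,1)$ or
$\mathcal H((1,1);P,Q)$. In the last case, \eqref{eq:PQ} multiplies
$Q_{12}/P_{12}$ by $(\det g)^{p-1}$. This leaves two classes, $Q=0$ and
$Q\ne0$.

For $\um=(1,1,1,1)$, consider
\[
 \omega_\lambda=(1+z_1z_2)\,dx_1\wedge dx_2
 +(1+\l ambda z_3z_4)\,dx_3\wedge dx_4,\qquad\lambda\in\kk^\times.
\]
Let $P^{(p)}$ be the matrix with entries $P_{ij}^p$. Here
$\tilde g=g^{(p)}$, so~\eqref{eq:PQ} replaces $(P^{(p)})^{-1}Q$ by a conjugate
multiplied by $c^{1-p}$. For $\omega_\lambda$, this matrix has eigenvalues
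$1,1,\lambda,\lambda$. Hence $\omega_\lambda$ and $\omega_\mu$ give isomorphic
superalgebras only if $\mu=\lambda^{\pm1}$.
\end{proof}

\begin{remark}
For $A'=A$, Theorem~B describes the automorphism group of $K(A)$. It is the
semidirect product of the additive group $A_\od$ with the group of pairs
$(\sigma,u)$ such that $\sigma:A\to A^{u^2}$ is an isomorphism. The hypothesis
$\dim A>2$ cannot be dropped. In $K(\kk[\xi])$, the group $SL_2(\kk)$ acts by
automorphisms on the odd part $\kk\xi+\kk v$ and fixes the even part, so
$\kk[\xi]$ is not preserved.
\end{remark}

\end{document}
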